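\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}

\title{Bayesian optimal sample allocation for surveys with known or unknown heteroscedasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the Bayesian allocation of a stratified sample under a regression model whose error variance is proportional to the $b$th power of unit size. Mendelson and Elliott recently treated this problem for known $b$ by numerically minimizing an approximation to the expected posterior variance. We first solve their problem exactly. For every population and all admissible sample sizes, the criterion is a one-dimensional integral in each stratum, it is completely monotone in the stratum sample size, and a priority rule gives the integer optimum. We then drop the assumption that $b$ is known, keeping the pilot data in the final inference. Under any prior for $b$ on a bounded interval, and at every sample size, the priority rule is within a bounded number of units of the Bayes optimal allocation. The bound depends only on that interval, the number of strata, the pilot sizes and the ratio of unit sizes within strata. Under regularity conditions, an explicit correction reduces the distance to at most one unit per stratum in all large samples. Examples show that the correction is needed, and that for known $b\ne2$ the earlier Taylor series allocation can be worse than optimal by an arbitrarily large factor.
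\end{abstract}

\section{Introduction}

The allocation of \citet{Neyman1934} and its descendants depend on variances that a survey designer does not know. Bayesian design averages the final posterior loss over what is known at the planning stage \citep[e.g.,][]{Draper1968,Rao1972}. \citet{ME2026}, hereafter ME, carried out this program for a model that is standard in establishment surveys. The outcome has mean proportional to a size measure $x$ and variance proportional to $x^b$, with separate constants in each stratum.

The main result of ME is a formula for the expected posterior variance, and it has two restrictions. First, it contains the design expectation of a nonlinear function of the sample. ME approximate this by a Taylor series, assuming large stratum samples, or by simulation, and then optimize numerically and round. No bound is given on the distance from the optimum. Second, $b$ must be known. Their simulations show that a wrong $b$ can more than triple the root mean square error, and they name allocation with unknown $b$ as a direction for further work.

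We address both restrictions. For known $b$ we obtain the exact optimum, with no condition on the population (Theorem~\ref{thm:known}). For unknown $b$ the problem is harder, since a unit sampled in one stratum improves the regression weights in all the others. The risk no longer separates over strata and need not be convex. Even so, its minimizer lies within a bounded number of units of an allocation that is simple to compute (Theorem~\ref{thm:unknown}). In large samples, a closed form correction locates it to within one unit per stratum (Theorem~\ref{thm:second}).

Section~\ref{sec:background} reviews related work. Section~\ref{sec:results} states the analytical results, and Section~\ref{sec:compare} compares the allocations through examples. Section~\ref{sec:discussion} gives a summary and the remaining limitations. Proofs are in the appendices.

\section{Background}\label{sec:background}

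\subsection{Exact integer allocation}

A sum of convex functions of integer sample sizes can be minimized by assigning units one at a time according to marginal gain \citep{Fox1966}. \citet{Wright2012,Wright2017} developed this into exact versions of Neyman allocation, and \citet{Morikawa2026} apply the same priorities sequentially with posterior draws of the stratum variances. In those problems convexity is evident from the variance formula. We use the same algorithm, and what has to be proved is that the exact criterion of ME is convex. Writing a reciprocal as a Laplace integral is also a familiar device, both for negative moments \citep{Cressie1981} and for quadrature \citep{Beylkin2010}.

\subsection{Design with uncertain heteroscedasticity}

The closest work on unknown $b$ is the second paper in the dissertation of \citet{Mendelson2023}, which combines Monte Carlo estimates of the loss with stochastic optimization. \citet{Bueno2020} choose among sampling designs by averaging a model-expected mean square error over a prior for the model parameters. Our criterion $L$ below is an average of a similar kind.

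Estimating the weights in weighted least squares is known to have a second-order effect on the variance \citep{Rothenberg1984,Carroll1988}. \citet{Kackar1984} give the analogous approximation for prediction, and \citet{Wiens2013} optimizes regression designs with such terms included. Our correction term has this classical form. An expansion of the risk to that order does not, however, locate its integer minimizer to within a bounded distance. For that we control the change in the second-order term caused by a single observation.

\subsection{The Bayesian design criterion}

Following \citet{Lindley1972}, a design is optimal if it minimizes the expected loss of the best terminal decision. Under squared error loss that decision is the posterior mean. The criterion is therefore the posterior variance, averaged over the predictive distribution of the data still to be collected.

\section{Analytical results}\label{sec:results}

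\subsection{Notation}

Stratum $h=1,\dots,H$ is a set $U_h$ of $N_h\ge4$ units, and $N=\sum_hN_h$. Unit $i$ has known size $x_i>0$ and outcome $y_i$. The list of sizes is the \emph{frame}. We estimate the population total $Y$. Dividing all losses by $N^2$ gives the results for the mean.

The pilot data $D1$ come from sets $s_{1h}$ of $m_h\ge4$ units, and $m=\max_hm_h$. The main study data $D2$ come from independent simple random samples $s_{2h}\subseteq U_h$, drawn without replacement. An \emph{allocation} is an integer vector $\bn$ of sample sizes with $4\le n_h\le N_h$. It is \emph{feasible} if $\sum_hn_h=n$, where $4H\le n<N$ is given. All minimizations are over feasible allocations. We write $\be_h$ for the $h$th unit vector, $\E_P$ for expectation given $D1$, and
\[
u_i=y_i/x_i,\qquad t_i=\log x_i,\qquad z_i=x_i^b,\qquad w_i=w_i(b)=x_i^{2-b}.
\]
The means of $x_i$, $z_i$ and $w_i$ over $U_h$ are $\bar X_h$, $\bar Z_h$ and $\bar w_h$.

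\subsection{Model and prior}

The model of ME is
\[
y_i=\alpha_hx_i+\sqrt{v_hx_i^b}\,\varepsilon_i\quad\text{in stratum }h,\qquad \varepsilon_i\overset{ind}{\sim}N(0,1).
\]
We take the prior $\pi(db)\prod_hd\alpha_h\,dv_h/v_h$, where $\pi$ is a probability distribution on an interval $[0,B]$. The setting of ME is the case where $\pi$ is a point mass. As in their analysis, the pilot outcomes are treated as additional independent draws from the model. We assume that the pilot values $u_i$ are not all equal within any stratum.

For a set $I$ of observed units in stratum $h$, put
\[
W_I=\sum_{i\in I}w_i,\qquad a_I=\frac1{W_I}\sum_{i\in I}w_iu_i,\qquad Q_I=\sum_{i\in I}w_i(u_i-a_I)^2.
\]
Given $b$ and the observations, the strata are independent and
\begin{equation}\label{eq:ericson}
Q_I/v_h\sim\chi^2_{|I|-1},\qquad \alpha_h\mid v_h\sim N(a_I,v_h/W_I)
\end{equation}
\citep[sec.~5.1]{Ericson1969}. The posterior of $b$ is proportional to $\pi(db)$ times the product over strata of
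\begin{equation}\label{eq:marginal}
\Big(\prod_{i\in I}w_i\Big)^{1/2}W_I^{-1/2}Q_I^{-(|I|-1)/2}.
\end{equation}
In particular, the distribution given $D1$ is proper, and $\E(v_h\mid D1,b)=Q_{s_{1h}}/(m_h-3)$ is bounded in $b$.

\subsection{Find the posterior loss}

Let $D$ denote the data used in the final inference. There are two natural choices.
\begin{itemize}
\item The pilot is \emph{for planning only}, as in ME. Then $D=D2$, and we put $w_{0h}=0$ and $\phi(j)=(j-1)/(j-3)$.
\item The pilot is \emph{retained}. Then $D=(D1,D2)$, and we put $w_{0h}=W_{s_{1h}}$ and $\phi(j)=1$.
\end{itemize}
By \eqref{eq:ericson}, $\Var(Y\mid D,b)=\sum_h\E(v_h\mid D,b)\,k_h(s_{2h})$, where
\[
k_h(s)=\sum_{i\in U_h\setminus s}z_i+\frac{T_h(s)^2}{W_h(s)},\qquad T_h(s)=\sum_{i\in U_h\setminus s}x_i,\qquad W_h(s)=w_{0h}+\sum_{i\in s}w_i.
\]
Let $K_h(j)$ be the average of $k_h(s)$ over all subsets of size $j$. It is a function of $b$. Then
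\begin{equation}\label{eq:L}
L(\bn):=\E_P\Var(Y\mid D,b)=\sum_hr_h(n_h),\qquad r_h(j)=\phi(j)\,\E_P\{v_hK_h(j)\}.
\end{equation}
For a retained pilot this is the tower property. Otherwise it follows, as in ME, from $\E(v_h\mid D2,b)=Q_{s_{2h}}/(n_h-3)$ and the fact that $Q_{s_{2h}}$ has model mean $(n_h-1)v_h$.

For known $b$, $L$ is the exact design criterion. For a general $\pi$, it is the loss that would apply if $b$ were disclosed after the sample is drawn.

\subsection{Obtain the optimal allocation for known $b$}

Define the \emph{priorities} $p_h(j)=r_h(j)-r_h(j+1)$ for $4\le j<N_h$. The \emph{priority allocation} $\bn^\circ$ is built as follows.
\begin{enumerate}
\item Start with $n_h=4$ in every stratum.
\item Among strata with $n_h<N_h$, add a unit to one with the largest $p_h(n_h)$.
\item Repeat step 2 until the total is $n$.
\end{enumerate}
Write $\Delta f(j)=f(j+1)-f(j)$, and let $[\zeta^j]$ extract the coefficient of $\zeta^j$.

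\begin{theorem}\label{thm:known}
The following hold for every frame, every $\pi$, and either use of the pilot.
\begin{enumerate}
\item[(a)] For $4\le j\le N_h$,
\[
K_h(j)=(N_h-j)\bar Z_h+\binom{N_h}{j}^{-1}\int_0^\infty e^{-qw_{0h}}\,[\zeta^j]\,\frac{\partial^2}{\partial\xi^2}\prod_{i\in U_h}\big(e^{\xi x_i}+\zeta e^{-qw_i}\big)\Big|_{\xi=0}\,dq.
\]
\item[(b)] $(-\Delta)^lr_h(j)>0$ whenever $l\ge1$ and $4\le j\le N_h-l$. In particular, $r_h$ is strictly decreasing and strictly convex.
\item[(c)] The priority allocation minimizes $L$. For known $b$ it is therefore exactly optimal.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:known}. For given $b$ and $q$, the integrand can be found for all $j\le n$ in $O(N_hn)$ operations, by expanding the product to degree $n$ in $\zeta$ and degree two in $\xi$. The trapezoidal rule in $\log q$ over the whole line, with step $1/2$, has relative error below $10^{-7}$ for every frame. If unit costs differ by stratum, one ranks by priority divided by cost, and each allocation reached is optimal for the budget that it spends.

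\subsection{Allow for unknown $b$}

From here through Theorem~\ref{thm:second} the pilot is retained, so that the design criterion is the Bayes risk given $D1$. By the law of total variance, this risk is
\[
R(\bn):=\E_P\Var(Y\mid D)=L(\bn)+G(\bn),\qquad G(\bn)=\E_P\Var\{\E(Y\mid D,b)\mid D\}.
\]
The gap $G$ is the cost of having to learn $b$. Let $\bn^*$ be any minimizer of $R$. For an allocation other than a census, put
\[
\Lambda(\bn)=\max_{h:\,n_h<N_h}p_h(n_h),\qquad\text{and let}\quad\lambda=\Lambda(\bn^\circ).
\]
Thus $\lambda$ is the reduction in $L$ that one more sampled unit would buy.

\begin{theorem}\label{thm:unknown}
Suppose that in each stratum the largest size among the frame and pilot units is at most $A$ times the smallest. There is a constant $C=C(A,B,H,m)$ such that, for every such frame, all pilot outcomes, every prior $\pi$ on $[0,B]$ and every $n$,
\[
\sum_h|n_h^*-n_h^\circ|\le C,\qquad 0\le R(\bn^\circ)-R(\bn^*)\le\frac{C\lambda}{\min_hn_h^\circ},\qquad 0\le R(\bn^*)-L(\bn^\circ)\le C\lambda.
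\]
\end{theorem}

The proof is in Appendix~\ref{app:unknown}. The theorem is not asymptotic. Strata may have four sampled units or be completely enumerated, their variances may differ by any factor, and the sizes may carry much or no information about $b$.

\subsection{Correct for the cost of learning $b$}

Let $\sigma_h^2$ be the variance of $t_i$ when $i$ is uniform on $U_h$. Let $\tau_h^2=\tau_h^2(b)$ be its variance when $i$ is drawn from $U_h$ with probability proportional to $w_i$. Define
\begin{equation}\label{eq:G2}
G_2(\bn)=\frac{2}{\sum_gn_g\sigma_g^2}\sum_h\kappa_h\frac{(N_h-n_h)^2}{n_h},\qquad \kappa_h=\bar X_h^2\,\E_P\Big(\frac{v_h\tau_h^2}{\bar w_h}\Big).
\end{equation}
A \emph{corrected allocation} $\bn^\dagger$ is any minimizer of $L+G_2$. Each $\kappa_h$ is a single integral over $b$, so no future data need to be simulated.

\begin{theorem}\label{thm:second}
Fix $H$, the pilot data, and a prior $\pi$ with a continuous positive density on $(0,B)$. Consider a sequence of frames with $n\to\infty$ in which all sizes lie in a fixed compact subset of $(0,\infty)$, and in which each $N_h/N$ and $\sum_h\sigma_h^2$ are bounded away from zero. Then
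\[
R(\bn^\dagger)-R(\bn^*)=o(\lambda/n),\qquad\text{and}\qquad\max_h|n_h^\dagger-n_h^*|\le1\quad\text{for all large }n.
\]
If, for a fixed $\epsilon>0$, the value of $L+G_2$ at every other feasible allocation exceeds its value at $\bn^\dagger$ by at least $\epsilon\lambda/n$, then $\bn^\dagger=\bn^*$ for all large $n$.
\end{theorem}

No restriction is placed on the sampling fraction. The proof is in Appendix~\ref{app:second}. It also shows that $\bn^\dagger$ stays within a bounded distance of $\bn^\circ$.

\section{Comparison of allocations}\label{sec:compare}

For known $b$, the Taylor series criterion of ME replaces the design expectation of $T_h^2/W_h$ by the ratio of expectations $\E(T_h^2)/\E(W_h)$, up to a factor between $1-1/N_h$ and $1$. Call its minimizer $\bn^{TS}$. The next result compares the allocations and marks the limits of the theorems. Each example has two strata, and the details are in Appendix~\ref{app:examples}.

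\begin{proposition}\label{prop:examples}\
\begin{enumerate}
\item[(a)] Let $b\ne2$ be known, let the pilot be for planning only, and let $n\ge10$ be even. Then $L(\bn^{TS})/L(\bn^\circ)$ is unbounded over frames and pilot outcomes, even among cases with $\bn^{TS}=(n/2,n/2)$.
\item[(b)] When $b$ is unknown, $R$ need not be convex in a stratum sample size.
\item[(c)] Let $\pi$ be uniform on $[0,2]$, let $A\ge2$ be an integer, and put $k_A=(A^2-1)/(16\log A)$. There is a sequence as in Theorem~\ref{thm:second}, with sizes in $[1,A]$ and $m=4$, for which $n_1^*-n_1^\circ\ge k_A-1$ for all large $n$. If $k_A>1$, then $R(\bn^\circ)-R(\bn^*)$ has exact order $\lambda/n$ along this sequence.
\end{enumerate}
\end{proposition}

By (a), no lower bound on the stratum sample sizes makes the Taylor series allocation safe for all populations. The example is an extreme one, and ME found the approximation accurate in their own simulations. By (b), the convexity in Theorem~\ref{thm:known} does not extend to $R$. By (c), the constant in Theorem~\ref{thm:unknown} must depend on $A$, and the order of its bound on $R(\bn^\circ)-R(\bn^*)$ cannot be improved. The correction in Theorem~\ref{thm:second} is therefore a strict gain.

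\section{Discussion}\label{sec:discussion}

\subsection{Summary of results}

For known $b$, the allocation problem of ME has an exact solution for every population and sample size. For unknown $b$, the designer can average the priorities over the pilot posterior and apply the same rule. With a retained pilot, this misplaces only a bounded number of units however large the survey is. In regular large samples, adding \eqref{eq:G2} recovers the Bayes optimal allocation except at near ties, where the discrepancy is at most one unit per stratum.

\subsection{Limitations and future directions}

For unknown $b$ we have not found the exact optimum at every finite $n$. The constant in Theorem~\ref{thm:unknown} is not explicit, and Theorem~\ref{thm:second} does not say how large $n$ must be. Both theorems assume equal unit costs and a retained pilot. They do not cover a final analysis that discards what the pilot says about $b$. We also report no simulations, and the size of the correction in real establishment frames remains to be measured.

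The model has normal errors and one positive auxiliary variable, and positivity is used in the proof of convexity. Several auxiliary variables and skewed errors are natural next cases.

\begin{thebibliography}{99}
\bibitem[Beylkin and Monz\'on(2010)]{Beylkin2010} Beylkin, G., and L. Monz\'on. 2010. Approximation by exponential sums revisited. \emph{Applied and Computational Harmonic Analysis} 28:131--149.
\bibitem[Bueno and Hedlin(2020)]{Bueno2020} Bueno, E., and D. Hedlin. 2020. A method to find an efficient and robust sampling strategy under model uncertainty. arXiv:2007.01539.
\bibitem[Carroll et~al.(1988)]{Carroll1988} Carroll, R. J., C. F. J. Wu, and D. Ruppert. 1988. The effect of estimating weights in weighted least squares. \emph{Journal of the American Statistical Association} 83:1045--1054.
\bibitem[Cressie et~al.(1981)]{Cressie1981} Cressie, N., A. S. Davis, J. L. Folks, and G. E. Policello. 1981. The moment-generating function and negative integer moments. \emph{The American Statistician} 35:148--150.
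\bibitem[Draper and Guttman(1968)]{Draper1968} Draper, N. R., and I. Guttman. 1968. Some Bayesian stratified two-phase sampling results. \emph{Biometrika} 55:131--139.
\bibitem[Ericson(1969)]{Ericson1969} Ericson, W. A. 1969. Subjective Bayesian models in sampling finite populations. \emph{Journal of the Royal Statistical Society, Series B} 31:195--233.
\bibitem[Fox(1966)]{Fox1966} Fox, B. 1966. Discrete optimization via marginal analysis. \emph{Management Science} 13:210--216.
\bibitem[Hoeffding(1963)]{Hoeffding1963} Hoeffding, W. 1963. Probability inequalities for sums of bounded random variables. \emph{Journal of the American Statistical Association} 58:13--30.
\bibitem[Kackar and Harville(1984)]{Kackar1984} Kackar, R. N., and D. A. Harville. 1984. Approximations for standard errors of estimators of fixed and random effects in mixed linear models. \emph{Journal of the American Statistical Association} 79:853--862.
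\bibitem[Lindley(1972)]{Lindley1972} Lindley, D. V. 1972. \emph{Bayesian Statistics: A Review}. Philadelphia: SIAM.
\bibitem[Mendelson(2023)]{Mendelson2023} Mendelson, J. 2023. Optimizing stratified sampling allocations to account for heteroscedasticity and nonresponse. PhD dissertation, University of Maryland.
\bibitem[Mendelson and Elliott(2026)]{ME2026} Mendelson, J., and M. R. Elliott. 2026. Bayesian optimal sample design for surveys with heteroscedasticity. arXiv:2607.21775.
\bibitem[Morikawa et~al.(2026)]{Morikawa2026} Morikawa, K., M. M. Pervin, and J. K. Kim. 2026. TS-Neyman: Posterior sampling for adaptive stratified estimation. arXiv:2606.08418.
\bibitem[Neyman(1934)]{Neyman1934} Neyman, J. 1934. On the two different aspects of the representative method. \emph{Journal of the Royal Statistical Society} 97:558--625.
\bibitem[Rao and Ghangurde(1972)]{Rao1972} Rao, J. N. K., and P. D. Ghangurde. 1972. Bayesian optimization in sampling finite populations. \emph{Journal of the American Statistical Association} 67:439--443.
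\bibitem[Rothenberg(1984)]{Rothenberg1984} Rothenberg, T. J. 1984. Approximate normality of generalized least squares estimates. \emph{Econometrica} 52:811--825.
\bibitem[van der Vaart(1998)]{Vaart1998} van der Vaart, A. W. 1998. \emph{Asymptotic Statistics}. Cambridge University Press.
\bibitem[Wiens(2013)]{Wiens2013} Wiens, D. P. 2013. Designs for weighted least squares regression, with estimated weights. \emph{Statistics and Computing} 23:391--401.
\bibitem[Wright(2012)]{Wright2012} Wright, T. 2012. The equivalence of Neyman optimum allocation for sampling and equal proportions for apportioning the U.S. House of Representatives. \emph{The American Statistician} 66:217--224.
\bibitem[Wright(2017)]{Wright2017} Wright, T. 2017. Exact optimal sample allocation: More efficient than Neyman. \emph{Statistics \& Probability Letters} 129:50--57.
\end{thebibliography}

\appendix

\section{Analysis of the criterion $L$}\label{app:known}

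\subsection{Proof of Theorem~\ref{thm:known}}

Omit the stratum subscript in parts (a) and (b).

(a) The coefficient of $\zeta^j$ in the product, multiplied by $e^{-qw_0}$, is $\sum_{|s|=j}e^{\xi T(s)-qW(s)}$. Differentiate twice at $\xi=0$ and use $\int_0^\infty e^{-qW}dq=1/W$.

(b) For units $i,i'$ and $q>0$, put $\varphi_a=e^{-qw_a}1\{a\notin\{i,i'\}\}\in[0,1)$. Then
\[
T(s)^2e^{-qW(s)}=e^{-qw_0}\sum_{i,i'\in U}x_ix_{i'}\prod_{a\in s}\varphi_a.
\]
Let $a_1,a_2,\dots$ be a uniformly random ordering of $U$, and let $f(j)=\E\prod_{k\le j}\varphi_{a_k}$. Exchangeability and induction on $l$ give
\[
(-\Delta)^lf(j)=\E\Big\{\prod_{k\le j}\varphi_{a_k}\prod_{j<k\le j+l}(1-\varphi_{a_k})\Big\}\ge0.
\]
The inequality is strict if $i=i'$ and $j<|U|$. The term $(|U|-j)\bar Z$ is nonnegative, linear and decreasing. Hence $(-\Delta)^lK\ge0$ for $l\ge0$, strictly for $l\ge1$. Also $(-\Delta)^l\phi\ge0$, because $\phi$ is $1$ or $1+2/(j-3)$. In the product rule
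\[
(-\Delta)^l(\phi K)(j)=\sum_{k=0}^l\binom lk(-\Delta)^k\phi(j)\,(-\Delta)^{l-k}K(j+k),
\]
all terms are nonnegative and the first is positive. Multiply by $v$ and apply $\E_P$.

(c) For any feasible $\bn$, $L(\bn)$ equals $\sum_hr_h(4)$ minus a sum of $n-4H$ priorities. The priorities decrease within each stratum, so the rule selects the $n-4H$ largest. \qed

\medskip
The last argument also shows that
\begin{equation}\label{eq:threshold}
p_h(j)\ge\lambda\ \text{ for }j<n_h^\circ,\qquad p_h(j)\le\lambda\ \text{ for }j\ge n_h^\circ.
\end{equation}
With unequal costs, the same threshold property holds for priority divided by cost. Each allocation reached then minimizes $L$ plus a positive multiple of total cost, so it is optimal for its own budget.

For the quadrature claim, Poisson summation gives
\[
\tfrac12\sum_{k\in\mathbb Z}e^{k/2}\exp(-We^{k/2})=W^{-1}\sum_{l\in\mathbb Z}\Gamma(1-4\pi\mathrm il)\,W^{4\pi\mathrm il}.
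\]
Since $|\Gamma(1+\mathrm iy)|^2=\pi y/\sinh\pi y$, the terms with $l\ne0$ have total modulus below $10^{-7}$. The integral in (a) is a positive combination of such reciprocals $1/W$.

\subsection{First and second differences}

For distinct $i,i'\notin s$, write $T=T(s)$, $W=W(s)$, $W^+=W+w_i+w_{i'}$ and $\nabla_ik(s)=k(s)-k(s\cup\{i\})$. Direct subtraction gives
\begin{align}
\nabla_ik&=z_i+\frac{T^2w_i}{W(W+w_i)}+\frac{x_i(2T-x_i)}{W+w_i},\label{eq:d1}\\
\nabla_i\nabla_{i'}k&=\frac{T^2w_iw_{i'}(W+W^+)}{W(W+w_i)(W+w_{i'})W^+}+\frac{2x_ix_{i'}}{W^+}\notag\\
&\qquad+\frac{x_i(2T-x_i)w_{i'}}{(W+w_i)W^+}+\frac{x_{i'}(2T-x_{i'})w_i}{(W+w_{i'})W^+}.\label{eq:d2}
\end{align}

\section{Analysis for unknown $b$}\label{app:unknown}

In this appendix and the next, the pilot is retained and all probabilities are conditional on $D1$. Constants $c,C>0$, and those implied by $\asymp$, depend only on $A,B,H,m$. Constants $C_r$ may also depend on $r$.

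Rescaling the sizes in a stratum only reparametrizes $(\alpha_h,v_h)$ and changes the prior by a constant factor. We may therefore assume $1\le x_i\le A$, so that $x_i,z_i,w_i\asymp1$. Put $\nu_h=\E v_h$. For $|s|=j$ we have $T_h(s)\asymp N_h-j$ and $W_h(s)\asymp j$. Thus \eqref{eq:d1} has order $N_h^2/j^2$, and \eqref{eq:d2} is at least $cN_h^2/j^3$. Averaging gives
\begin{equation}\label{eq:priority}
p_h(j)\asymp\nu_hN_h^2/j^2,\qquad p_h(j)-p_h(j+1)\ge c\,p_h(j)/j.
\end{equation}

The main task is to prove that, for every allocation $\bn$ and every $h$ with $n_h<N_h$,
\begin{equation}\label{eq:gap}
0\le G(\bn)\le C\Lambda(\bn),\qquad|G(\bn+\be_h)-G(\bn)|\le C\Lambda(\bn)/n_h.
\end{equation}
Sections~\ref{app:moments}--\ref{app:gap} do this, and Section~\ref{app:exchange} deduces Theorem~\ref{thm:unknown}.

\subsection{Moment bounds}\label{app:moments}

Fix $\bn$ and $h$. Condition on the sampled sets $s_g=s_{2g}$ and on one further unit $\ell\in U_h\setminus s_h$. Let $\F$ be the information in the pilot and these samples, and let $\F^+$ add $y_\ell$. Let $\theta$ denote all the parameters, and put $I_g=s_{1g}\cup s_g$. Let $\bar t_g$ and $\bar u_g$ be means over $s_g$. For a unit $i$ of stratum $g$, put $d_i=t_i-\bar t_g$. Define
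\[
S_g=\sum_{i\in s_g}d_i^2,\qquad S=\sum_gS_g,\qquad\delta=(1+S)^{-1/2},\qquad\eta=n_h^{-1/2}+\delta|d_\ell|.
\]
With $\psi_g=v_ge^{(b-2)\bar t_g}$, the model reads $u_i\sim N(\alpha_g,\psi_ge^{(b-2)d_i})$.

A small pilot guarantees $v_g$ a first moment but not a second, so we keep track of scale separately. For nonrandom $a$, write $Z=O_*(a)$ if
\[
\E|Z|^r+\max_g\nu_g^{-1}\E(v_g|Z|^r)\le C_ra^r\qquad\text{for all }r\ge1.
\]
These bounds add and multiply, by the inequalities of Minkowski and H\"older.

The main study errors $\varepsilon_i$ are standard normal and independent of $\theta$. For pilot units define $\varepsilon_i=(u_i-\alpha_g)\sqrt{w_i/v_g}$. By \eqref{eq:ericson}, their sum of squares in stratum $g$ is $\chi^2_{m_g}$ given $b$. This law becomes $\chi^2_{m_g-2}$ under reweighting by $v_g$, and is unchanged under reweighting by another $v_{g'}$. So every $\varepsilon_i$ is $O_*(1)$.

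Below, $V$ stands for either the constant $1$ or a nonrandom nonnegative linear combination of the $v_g$.

\begin{lemma}\label{lem:closure}
Let $\G$ be $\F$ or $\F^+$. Then $\E(V^2\mid\G)^{1/2}=V\,O_*(1)$. If $Z=\sqrt V\,O_*(a)$, then $\E Z^2\le Ca^2\E V$, and both $\E(Z^2\mid\G)^{1/2}$ and $\E(Z\mid\G)$ are $\sqrt V\,O_*(a)$.
\end{lemma}

\begin{proof}
Let $I$ be the set of units of stratum $g$ observed in $\G$, so that $|I|\ge8$. By \eqref{eq:ericson},
\[
\E(v_g^2\mid\G,b)=\frac{Q_I(b)^2}{(|I|-3)(|I|-5)}.
\]
Also $Q_I(\beta)\le\sum_Iw_i(\beta)(u_i-\alpha_g)^2\le Cv_g\sum_I\varepsilon_i^2$ for every $\beta\in[0,B]$. This proves the first claim for $V=v_g$, and Minkowski's inequality extends it to all $V$.

If $Z_0=O_*(a)$, then
\[
\E\{v_g|\E(Z_0\mid\G)|^r\}\le\E\{\E(v_g\mid\G)|Z_0|^r\}=\E\{v_gO_*(1)|Z_0|^r\}\le C_r\nu_ga^r.
\]
The unweighted bound is Jensen's inequality, so $\E(Z_0\mid\G)=O_*(a)$. For $Z=\sqrt VZ_0$, use $\E(Z^2\mid\G)\le\E(V^2\mid\G)^{1/2}\E(Z_0^4\mid\G)^{1/2}$. The bound on $\E Z^2$ follows from the definition.
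\end{proof}

For any quantity $Z$, write $\tilde Z=Z-\E(Z\mid\F)$. Put $\bar b=\E(b\mid\F)$ and
\[
\hat\psi_g=n_g^{-1}\sum_{i\in s_g}e^{(2-\bar b)d_i}(u_i-\bar u_g)^2.
\]

\begin{lemma}\label{lem:est}
We have $\tilde b=O_*(\delta)$. For each $g$, both $(\bar u_g-\alpha_g)/\sqrt{\psi_g}$ and $\hat\psi_g/\psi_g-1$ are $O_*(n_g^{-1/2})$.
\end{lemma}

\begin{proof}
Given $\theta$, the variable $\bar\varepsilon_g=(\bar u_g-\alpha_g)/\sqrt{\psi_g}$ is centered normal with variance at most $C/n_g$. Moreover,
\begin{equation}\label{eq:resid}
(u_i-\bar u_g)/\sqrt{\psi_g}=e^{(b-2)d_i/2}\varepsilon_i-\bar\varepsilon_g.
\end{equation}
The claim about $\tilde b$ is trivial if $S\le1$. Otherwise choose $g$ with $S_g\ge S/H$, and consider the decreasing function
\[
F(\beta)=\sum_{i\in s_g}d_ie^{(2-\beta)d_i}(u_i-\bar u_g)^2,\qquad0\le\beta\le B.
\]
Fix $\theta$ and $\beta$, and expand the squares using \eqref{eq:resid}. Then $F(\beta)/\psi_g$ differs from $\sum d_ie^{(b-\beta)d_i}$ by a variable with $L^r$ norm at most $C_r\sqrt{S_g}$. Here we use the Marcinkiewicz--Zygmund inequality for the sums in $\varepsilon_i^2-1$ and $\varepsilon_i$, and $\sum|d_i|\le\sqrt{n_gS_g}$ for the term in $\bar\varepsilon_g^2$. Since $\sum d_i=0$, the sum $\sum d_ie^{(b-\beta)d_i}$ has the sign of $b-\beta$ and modulus at least $c|b-\beta|S_g$.

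Let $\hat b=\sup(\{0\}\cup\{\beta:F(\beta)\ge0\})$. If $\hat b>b+y$ then $F(b+y)\ge0$, and if $\hat b<b-y$ then $F(b-y)<0$. Markov's inequality gives
\begin{equation}\label{eq:tail}
\Pr(|\hat b-b|>y\mid\theta)\le C_r(y\sqrt{S_g})^{-r}\qquad(y>0,\ r\ge1).
\end{equation}
So $b-\hat b=O_*(\delta)$. As $\hat b$ is $\F$-measurable, Lemma~\ref{lem:closure} gives $\tilde b=O_*(\delta)$.

Now let $g$ be arbitrary. With $b$ in place of $\bar b$, the bound on $\hat\psi_g/\psi_g-1$ follows from \eqref{eq:resid}. The replacement changes this ratio by at most
\[
C|\tilde b|\,n_g^{-1}\sum_{i\in s_g}|d_i|(u_i-\bar u_g)^2/\psi_g=O_*\big(\delta\sqrt{S_g/n_g}\big)=O_*(n_g^{-1/2}).\qedhere
\]
\end{proof}

\subsection{Effect of one observation on the posterior}

\begin{lemma}\label{lem:step}
If $Z$ is determined by $\F$ and $b$, and $Z=\sqrt V\,O_*(a)$, then
\[
\E(Z\mid\F^+)-\E(Z\mid\F)=\sqrt V\,O_*(a\eta).
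\]
\end{lemma}

\begin{proof}
Let $\Pi$ be the posterior of $\theta$ given $\F$, let $f_\theta$ be the model density of $u_\ell$, and let $\bar f=\int f_\theta\,d\Pi$. With the densities evaluated at $u_\ell$, the difference equals $\int Z(f_\theta-\bar f)/\bar f\,d\Pi$. By Cauchy--Schwarz its square is at most
\[
\{\E(Z^2\mid\F^+)+\E(Z^2\mid\F)\}J^2,\qquad J^2=\int\Big(\frac{f_\theta-\bar f}{f_\theta+\bar f}\Big)^2\,\frac{f_\theta+\bar f}{\bar f}\,d\Pi.
\]
By Lemma~\ref{lem:closure}, it suffices to show that $J=O_*(\eta)$.

For $r\ge2$, let $\Phi(p,q)=|p-q|^r/(p+q)^{r-1}$. This function is jointly convex, and the mean value theorem gives $\Phi(p,q)\le r^r|p^{1/r}-q^{1/r}|^r$. The measure $\{(f_\theta+\bar f)/\bar f\}\,d\Pi$ has mass two, and $u_\ell$ has density $\bar f$ given $\F$. Two applications of Jensen's inequality therefore give
\begin{align*}
\E(J^r\mid\F)&\le C_r\iint\Phi(f_\theta,\bar f)\,du\,d\Pi(\theta)\\
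&\le C_r\iint\|f_\theta^{1/r}-f_{\theta'}^{1/r}\|_r^r\,d\Pi(\theta)\,d\Pi(\theta')\le C_r\E\big(\|f_\theta^{1/r}-\hat f^{1/r}\|_r^r\mid\F\big),
\end{align*}
where $\hat f$ is any $\F$-measurable density and the norms are in $L^r(du)$.

Take for $\hat f$ the $N(\bar u_h,\hat\psi_he^{(\bar b-2)d_\ell})$ density. The $L^r$ distance between the $r$th roots of the $N(0,1)$ and $N(\mu,v)$ densities is at most $C_r(|\mu|+|v-1|)$, because it is Lipschitz near $(\mu,v)=(0,1)$ and never exceeds two. It is also invariant under affine changes of variable. By Lemma~\ref{lem:est}, the standardized mean error of $\hat f$ and its variance ratio minus one are both $O_*(\eta)$. Hence $\E(J^r\mid\F)=O_*(\eta^r)$. This gives $\E J^r\le C_r\eta^r$ and
\[
\E(v_gJ^r)\le\E\{\E(v_g^2\mid\F)^{1/2}\E(J^{2r}\mid\F)^{1/2}\}\le C_r\nu_g\eta^r.\qedhere
\]
\end{proof}

\subsection{Bounds on the gap}\label{app:gap}

Put $\rho_g=N_g/n_g$ if $n_g<N_g$, and $\rho_g=0$ otherwise. Let $\Omega=\sum_g\rho_g^2v_g$. By \eqref{eq:priority}, $\E\Omega\le C\Lambda(\bn)$. Abbreviate $T_g=T_g(s_g)$ and $W_g=W_g(s_g)$.

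For $\beta\in[0,B]$ and $i\in I_g$, let $\omega_i=w_i(\beta)/W_g(\beta)$. Put $a_g(\beta)=\sum_{I_g}\omega_iu_i$, $t_\omega=\sum_{I_g}\omega_it_i$ and $\mu_l=\sum_{I_g}\omega_i(t_i-t_\omega)^l$. Primes denote derivatives in $\beta$. Then
\begin{gather*}
\omega_i'=-\omega_i(t_i-t_\omega),\qquad\omega_i''=\omega_i\{(t_i-t_\omega)^2-\mu_2\},\\
\omega_i'''=\omega_i\{-(t_i-t_\omega)^3+3\mu_2(t_i-t_\omega)+\mu_3\}.
\end{gather*}
Since $\omega_i\le C/n_g$ and there are at most $m$ pilot units in $I_g$,
\begin{equation}\label{eq:mu2}
\mu_2+(t_\omega-\bar t_g)^2=\sum_{I_g}\omega_id_i^2\le C/(\delta^2n_g).
\end{equation}
The $t_i$ are bounded, so $\sum_i(\omega_i^{(l)})^2\le C\mu_2/n_g\le C/(\delta n_g)^2$ for $l=1,2,3$.

The derivatives of the weights sum to zero. Thus $a_g^{(l)}(\beta)=\sqrt{v_g}\sum_i\omega_i^{(l)}(\beta)w_i(b)^{-1/2}\varepsilon_i$. The main study part of this sum is normal given $\theta$, and the pilot part is bounded by Cauchy--Schwarz. So $a_g^{(l)}(\beta)=\sqrt{v_g}\,O_*(1/(\delta n_g))$ for each fixed $\beta$, with uniform constants. Using $\sup|f|\le|f(0)|+\int_0^B|f'|$, we obtain
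\begin{equation}\label{eq:sup}
\sup_\beta|a_g'|+\sup_\beta|a_g''|=\sqrt{v_g}\,O_*\big(1/(\delta n_g)\big).
\end{equation}

The posterior mean of $Y$ given $\F$ and $b$ is $M(b)$, where
\[
M(\beta)=\sum_g\Big\{\sum_{i\in s_g}y_i+T_ga_g(\beta)\Big\}.
\]
Given $\F^+$ and $b$, it is $M(b)+\gamma(b)\{u_\ell-a_h(b)\}$, where
\begin{equation}\label{eq:gamma}
\gamma=x_\ell+\frac{(T_h-x_\ell)w_\ell}{W_h+w_\ell},\qquad\gamma'=-\frac{(T_h-x_\ell)w_\ell W_h}{(W_h+w_\ell)^2}(t_\ell-t_\omega).
\end{equation}
Here $0<\gamma\le C\rho_h$, and $|\gamma'|\le C\rho_h\eta/\delta$ by \eqref{eq:mu2}. From now on, functions without an argument are evaluated at $b$. Compare the values of $a_g$ and $\gamma$ at $b$ and $\bar b$, and apply Lemmas~\ref{lem:closure} and \ref{lem:est}. Since $T_g/n_g\le C\rho_g$, this gives
\begin{equation}\label{eq:tildes}
\tilde a_g=\sqrt{v_g}\,O_*(1/n_g),\qquad\tilde M=\sqrt\Omega\,O_*(1),\qquad\tilde\gamma=O_*(\rho_h\eta).
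\end{equation}
For the given samples the gap is $G_s=\E\tilde M^2\le C\E\Omega$. This proves the first part of \eqref{eq:gap}.

Let $G_s^+$ be the gap after $\ell$ is added. Put $\bar\gamma=\E(\gamma\mid\F)$ and $\xi=u_\ell-\E(a_h\mid\F)$. Then $\xi=\sqrt{v_h}\,O_*(1)$ and $\E(\xi\mid\F,b)=\tilde a_h$. Up to an $\F^+$-measurable term, $\E(Y\mid\F^+,b)$ equals
\[
Z^+=\tilde M+\tilde\gamma\xi-\gamma\tilde a_h.
\]
So $G_s^+=\E(Z^+)^2-\E\{\E(Z^+\mid\F^+)^2\}$. Expand $(Z^+)^2$, and replace $\xi$ by its conditional mean $\tilde a_h$ in the terms linear in $\xi$. The result is the identity
\begin{equation}\label{eq:identity}
G_s^+-G_s=\E(\tilde\gamma^2\xi^2)-2\E(\bar\gamma\tilde M\tilde a_h)+\E\{(\bar\gamma^2-\tilde\gamma^2)\tilde a_h^2\}-\E\{\E(Z^+\mid\F^+)^2\}.
\end{equation}
By \eqref{eq:tildes}, the first three terms are at most $C\E\Omega$ times $\eta^2$, $1/n_h$ and $1/n_h^2$ in modulus. For the last term, Lemmas~\ref{lem:closure} and \ref{lem:step} give
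\begin{equation}\label{eq:three}
\begin{gathered}
\E(\tilde M\mid\F^+)=\sqrt\Omega\,O_*(\eta),\qquad\xi\,\E(\tilde\gamma\mid\F^+)=\sqrt\Omega\,O_*(\eta^2),\\
\E(\gamma\tilde a_h\mid\F^+)=\sqrt\Omega\,O_*(1/n_h).
\end{gathered}
\end{equation}
As $1/n_h\le\eta^2\le C$, we conclude that
\begin{equation}\label{eq:cond}
|G_s^+-G_s|\le C\eta^2\Lambda(\bn).
\end{equation}

It remains to average over the samples and over a uniform choice of $\ell\in U_h\setminus s_h$. Let $\bar t_h^+$ and $S_h^+$ be computed from $s_h\cup\{\ell\}$. Then $S_h^+\le S_h+C$ and $d_\ell=(1+1/n_h)(t_\ell-\bar t_h^+)$, so
\[
\delta^2d_\ell^2\le C(t_\ell-\bar t_h^+)^2/(1+S_h^+).
\]
Given the set $s_h\cup\{\ell\}$, the unit $\ell$ is uniform on it. The right side therefore has mean at most $C/(n_h+1)$. Hence $\eta^2$ has mean at most $C/n_h$, which completes the proof of \eqref{eq:gap}.

\subsection{Proof of Theorem~\ref{thm:unknown}}\label{app:exchange}

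The argument uses no property of $G$ other than \eqref{eq:gap}. First,
\[
L(\bn^\circ)\le L(\bn^*)\le R(\bn^*)\le R(\bn^\circ)\le L(\bn^\circ)+C\lambda,
\]
which proves the third assertion. By \eqref{eq:threshold} and the equality of the totals,
\[
L(\bn^*)-L(\bn^\circ)=\sum_g\ \sum_{j=\min(n_g^*,n_g^\circ)}^{\max(n_g^*,n_g^\circ)-1}|p_g(j)-\lambda|.
\]
Each summand is thus at most $C\lambda$. With $\wedge$ denoting the coordinatewise minimum, it follows that
\begin{equation}\label{eq:Lam}
\Lambda(\bn)\le C\lambda\qquad\text{whenever }\bn\ge\bn^*\wedge\bn^\circ.
\end{equation}

Suppose that $\bn^*\ne\bn^\circ$. Choose $h$ to maximize $k_+=n_h^*-n_h^\circ$, and $g$ to maximize $k_-=n_g^\circ-n_g^*$. Moving a unit of $\bn^*$ from $h$ to $g$ cannot reduce $R$. Applying \eqref{eq:gap} and \eqref{eq:Lam} at $\bn^*-\be_h$ gives
\begin{equation}\label{eq:swap}
p_g(n_g^*)-p_h(n_h^*-1)\le C\lambda(1/n_g^*+1/n_h^*).
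\end{equation}
We next bound the left side from below. Since $p_g(n_g^*)\le C\lambda\le Cp_g(n_g^\circ-1)$, the first part of \eqref{eq:priority} gives $n_g^\circ\le Cn_g^*$. The second part and \eqref{eq:threshold} then give
\begin{gather*}
p_g(n_g^*)-\lambda\ge c\lambda(k_--1)/n_g^*,\\
\lambda-p_h(n_h^*-1)\ge\lambda\big(1-e^{-c(k_+-1)/n_h^*}\big)\ge c'\lambda(k_+-1)/n_h^*,
\end{gather*}
where the last step uses $k_+\le n_h^*$. Comparison with \eqref{eq:swap} shows that $\min(k_+,k_-)\le C$. The totals agree, so $\sum_g|n_g^*-n_g^\circ|\le2H\min(k_+,k_-)\le C$.

Finally, $R(\bn^\circ)-R(\bn^*)\le G(\bn^\circ)-G(\bn^*)$. Join the two allocations by at most $C$ single-unit steps through $\bn^*\wedge\bn^\circ$. Along this path $n_h\ge\max(4,n_h^\circ-C)\ge cn_h^\circ$ in every stratum. By \eqref{eq:gap} and \eqref{eq:Lam}, each step changes $G$ by at most $C\lambda/\min_hn_h^\circ$. \qed

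\section{Second-order analysis}\label{app:second}

Assume the conditions of Theorem~\ref{thm:second}. Constants may now depend on everything fixed there, including the bounds on the sequence. Put $\rho=N/n$. We show that, for any sequence of allocations with all $n_g\asymp n$ and with $n_h<N_h$,
\begin{equation}\label{eq:increment}
G(\bn+\be_h)-G(\bn)=\frac{\partial G_2}{\partial n_h}(\bn)+o(\rho^2/n).
\end{equation}

\subsection{Reduction to typical samples}

Let $\Sigma=\sum_gn_g\sigma_g^2\asymp n$. We use the inequality of \citet{Hoeffding1963}: the mean of $j$ draws without replacement from values in $[0,1]$ differs from the population mean by more than $y$ with probability at most $2e^{-2jy^2}$. Applied to $t_i$ and $t_i^2$, it gives $\Pr(S<\Sigma/2)\le Ce^{-cn}$. By \eqref{eq:cond}, this event contributes $o(\rho^2/n)$ to \eqref{eq:increment}.

Off that event $\delta\asymp\eta\asymp n^{-1/2}$, and $G_s^+-G_s=O(\rho^2/n)$. We may thus ignore any further set of samples of probability $o(1)$. By the same inequality and a grid in $\beta$, we may assume that the sample means of $x_i$, $t_i^l$ and $w_i(\beta)t_i^l$, for $l=0,1,2$, are within $o(1)$ of the frame means, uniformly in $\beta$. We work along an arbitrary sequence of such samples and arbitrary units $\ell$, so the error terms below are uniform in both.

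Write $Z=o_*(a)$ if the moments in the definition of $O_*(a)$ are $o(a^r)$. Each $v_g$ has a fixed law with finite mean. By uniform integrability, a variable that is both $O_*(a)$ and $o_P(a)$ is therefore $o_*(a)$.

\subsection{Posterior moments of $b$}

\begin{lemma}\label{lem:bvm}
Both $\E(\tilde b^2\mid\F)$ and $\E(\tilde b^2\mid\F^+)$ equal $2/S+o_*(1/n)$, and
\[
\E(\tilde b\mid\F^+)=d_\ell(\varepsilon_\ell^2-1)/S+o_*(1/n).
\]
\end{lemma}

\begin{proof}
All these quantities are $O_*(1/n)$ by Lemmas~\ref{lem:closure}--\ref{lem:step}, so errors of order $o_P(1/n)$ suffice. We use the Bernstein--von Mises argument \citep[cf.][chap.~10]{Vaart1998} in the coordinates $\vartheta=((\alpha_g,\log\psi_g)_g,b)$. Let $\vartheta$ denote the true value and $\vartheta'$ a draw from the posterior $\Pi$ given $\F$.

We first control the tails. The ratio $\hat\psi_g/\psi_g$ is at least $cQ_{s_g}/(n_gv_g)$, and $Q_{s_g}/v_g\sim\chi^2_{n_g-1}$. Each fixed negative moment of the ratio is therefore bounded for large $n$. By Lemma~\ref{lem:est}, the variables $(\alpha_g-\bar u_g)/\hat\psi_g^{1/2}$, $\log(\psi_g/\hat\psi_g)$ and $\tilde b$ then have $r$th absolute moments $O(n^{-r/2})$. Also $\hat\psi_g^{\pm1}$ is $\F$-measurable and $O_P(1)$. Markov's inequality now gives, for every $r$,
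\begin{equation}\label{eq:postmom}
\int|\vartheta'-\vartheta|^r\,d\Pi=O_P(n^{-r/2}),\qquad\int(\psi_g')^{-r}\,d\Pi=O_P(1).
\end{equation}

Because $\sum_{s_g}d_i=0$, the Fisher information $\mathcal I$ of the main study is diagonal. Its entry for $b$ is $S/2$, and all its diagonal entries have order $n$ for fixed $\theta$. Given $\theta$, the score is $O_P(\sqrt n)$ and the Hessian is $-\mathcal I+O_P(\sqrt n)$, by Chebyshev's inequality. The third derivatives are $O_P(n)$ near $\vartheta$. On each window $|\vartheta'-\vartheta|\le k/\sqrt n$, the log likelihood is therefore uniformly within $o_P(1)$ of a quadratic with Hessian $-\mathcal I$ and maximizer $\vartheta+O_P(n^{-1/2})$.

The density of $((\alpha_g,\log v_g)_g,b)$ given $D1$ is fixed, and is almost surely continuous and positive at the true value. Passing to $\vartheta$ is a shear with bounded coefficients. So this density is constant on the window up to a factor $1+o(1)$. By \eqref{eq:postmom}, the complement of the window contributes negligibly to the posterior mass and to the first two moments of $\sqrt n(\vartheta'-\vartheta)$ as $k\to\infty$. Hence
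\[
\Cov(\vartheta\mid\F)=\mathcal I^{-1}+o_P(1/n).
\]
This proves the claim for $\E(\tilde b^2\mid\F)$, and Lemma~\ref{lem:step} transfers it to $\F^+$.

For the last claim, write
\[
\E(\tilde b\mid\F^+)=\frac{\int(b'-\bar b)f_{\vartheta'}(u_\ell)\,d\Pi}{\int f_{\vartheta'}(u_\ell)\,d\Pi}.
\]
The first two derivatives of $f_\vartheta(u)$ in $\vartheta$ are bounded by $C(1+\psi_h^{-3/2})$, uniformly in $u$. By Taylor's theorem and \eqref{eq:postmom}, the denominator is $f_\vartheta(u_\ell)+O_P(n^{-1/2})$, and the numerator is $\nabla f_\vartheta(u_\ell)^{\top}\Cov(\vartheta,b\mid\F)+O_P(n^{-3/2})$. Since $1/f_\vartheta(u_\ell)=O_P(1)$ and $\partial_b\log f_\vartheta(u_\ell)=d_\ell(\varepsilon_\ell^2-1)/2$, the claim follows.
\end{proof}

\subsection{Expansion of the increment}

By \eqref{eq:sup}, $M'$ and $M''$ are $\sqrt\Omega\,O_*(n^{1/2})$ uniformly in $\beta$. Also $\gamma,\gamma',\gamma''=O(\rho)$, $\rho_h\asymp\rho$ and $\E\Omega=O(\rho^2)$. Taylor expansion about $\bar b$ gives
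\begin{gather*}
\tilde M=M'(\bar b)\tilde b+\sqrt\Omega\,O_*(n^{-1/2}),\qquad\tilde a_h=a_h'(\bar b)\tilde b+\sqrt{v_h}\,O_*(n^{-3/2}),\\
\tilde\gamma=\gamma'(\bar b)\tilde b+O_*(\rho/n).
\end{gather*}
The remainder for $\tilde M$ has mean zero given $\F$. By Lemma~\ref{lem:step}, its mean given $\F^+$ is $\sqrt\Omega\,O_*(1/n)$. Together with \eqref{eq:three} and Lemma~\ref{lem:bvm}, this gives
\[
\E(Z^+\mid\F^+)=M'(\bar b)\,d_\ell(\varepsilon_\ell^2-1)/S+\sqrt\Omega\,o_*(n^{-1/2}).
\]

Substitute these expansions into \eqref{eq:identity}. In its first term condition on $\F^+$, and in its second on $\F$. In both, Lemma~\ref{lem:bvm} replaces $\tilde b^2$ by $2/S$. The third term is $O(\rho^2/n^2)$. In the fourth, $\varepsilon_\ell$ is independent of $\F$ and $\E(\varepsilon_\ell^2-1)^2=2$. We can then replace $\bar b$ by $b$, $\bar\gamma$ by $\gamma$, and $\xi$ by $u_\ell-\alpha_h$, at a total cost of $O(\rho^2n^{-3/2})$. Thus
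\begin{equation}\label{eq:expansion}
G_s^+-G_s=\frac2S\E\Big\{\frac{v_h(\gamma')^2}{w_\ell}\Big\}-\frac4S\E(\gamma M'a_h')-\frac{2d_\ell^2}{S^2}\E(M')^2+o(\rho^2/n).
\end{equation}

The pilot units contribute $\sqrt{v_g}\,O_*(1/n)$ to $a_g'$, which is negligible here. Given $\theta$, the remaining parts of the $a_g'$ are independent and centered, with variances
\[
\frac{v_g}{W_g^2}\sum_{i\in s_g}w_i(t_i-t_\omega)^2=\frac{v_g\{\tau_g^2+o(1)\}}{n_g\bar w_g}.
\]
Moreover $M'=\sum_gT_ga_g'$, $T_g=(N_g-n_g)\bar X_g+o(N)$, $W_g\sim n_g\bar w_g$ and $S\sim\Sigma$.

Replace all sample means in \eqref{eq:gamma} and \eqref{eq:expansion} by frame means. The leading terms then depend on the selected units only through $\ell$, whose marginal distribution is uniform on $U_h$. The averages of $\gamma$, $(\gamma')^2/w_\ell$ and $d_\ell^2$ over $\ell$ are, respectively,
\[
\frac{N_h\bar X_h}{n_h}+o(\rho),\qquad\frac{(N_h-n_h)^2\bar X_h^2\tau_h^2}{n_h^2\bar w_h}+o(\rho^2),\qquad\sigma_h^2+o(1).
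\]
Up to $o(\rho^2/n)$, the average of \eqref{eq:expansion} is therefore
\[
\frac{2\kappa_h(N_h-n_h)^2}{\Sigma n_h^2}-\frac{4\kappa_hN_h(N_h-n_h)}{\Sigma n_h^2}-\frac{\sigma_h^2}{\Sigma}G_2=\frac{2\kappa_h}{\Sigma}\Big(1-\frac{N_h^2}{n_h^2}\Big)-\frac{\sigma_h^2}{\Sigma}G_2.
\]
The right side is $\partial G_2/\partial n_h$, which proves \eqref{eq:increment}.

\subsection{Proof of Theorem~\ref{thm:second}}

Some stratum has $n_g^\circ\ge n/H$, so \eqref{eq:threshold} and \eqref{eq:priority} give $\lambda\le C\rho^2$. Every stratum has either $n_h^\circ=N_h\ge cn$ or $p_h(n_h^\circ)\le\lambda$. Hence all $n_h^\circ\asymp n$, and $\lambda\asymp\rho^2$.

Next, $G_2$ satisfies \eqref{eq:gap} at every allocation. Indeed, $w_i\asymp1$ implies $\tau_g^2\le C\sigma_g^2$, so $\kappa_g/\Sigma\le C\nu_g/n_g$ and $G_2\le C\Lambda$. Adding a unit in stratum $h$ multiplies $\Sigma$ by at most $1+1/n_h$, and changes $(N_h-n_h)^2/n_h$ by at most $N_h^2/n_h^2$. This gives the second bound. By Section~\ref{app:exchange}, both $\bn^*$ and $\bn^\dagger$ lie within a bounded distance of $\bn^\circ$.

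On any bounded neighborhood of $\bn^\circ$, the second derivatives of $G_2$ are $O(\rho^2/n^2)$. By \eqref{eq:increment}, on such a neighborhood each of $R$ and $L+G_2$ equals
\[
L_1(\bn)=L(\bn)+\sum_hn_h\frac{\partial G_2}{\partial n_h}(\bn^\circ)
\]
up to an additive constant and a uniform error $o(\lambda/n)$. Consequently $R(\bn^\dagger)-R(\bn^*)$ and $(L+G_2)(\bn^*)-(L+G_2)(\bn^\dagger)$ are both $o(\lambda/n)$. This proves the first and last assertions.

Suppose that $n_h^\dagger\ge n_h^*+2$ for some $h$. Choose $g$ with $n_g^\dagger\le n_g^*-1$. The function $L_1$ is separable and convex, and by \eqref{eq:priority} its second differences here are at least $c\lambda/n$. Thus
\[
\{L_1(\bn^\dagger)-L_1(\bn^\dagger-\be_h+\be_g)\}+\{L_1(\bn^*)-L_1(\bn^*+\be_h-\be_g)\}\ge c\lambda/n.
\]
Both new allocations are feasible, so each brace is at most $o(\lambda/n)$ by optimality. This is impossible for large $n$. The case $n_h^*\ge n_h^\dagger+2$ is symmetric. \qed

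\section{Detail for the examples}\label{app:examples}

This appendix proves Proposition~\ref{prop:examples}. Throughout, $H=2$ and each stratum has four pilot units, all of size one. Given $D1$, the parameter $b$ then has law $\pi$ and is independent of the $(\alpha_h,v_h)$. Rescaling the pilot outcomes makes $\E_Pv_h$ any positive number we wish.

\subsection{The Taylor series allocation}

Let $N_1=N_2$, and let all units of stratum 2 have size one. In stratum 1, let a rational fraction $q\in(0,1)$ of the units have $w_i=1$ and the rest have $w_i=\mu$. This is possible because $b\ne2$. Arrange that $\bar X_1^2\E_P(v_1)/\bar w_1=\E_Pv_2=1$.

As $N_1\to\infty$, the Taylor series criterion divided by $N_1^2$ tends to $\phi(n_1)/n_1+\phi(n_2)/n_2$. This limit is symmetric and strictly convex, so eventually $\bn^{TS}=(n/2,n/2)$. Meanwhile
\[
L(\bn)/N_1^2\to\phi(n_1)\,\bar w_1\E(1/W)+\phi(n_2)/n_2,
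\]
where $W$ is the sum of $n_1$ independent draws of $w_i$ from stratum 1. Divide by $\bar w_1$ and let $\mu\to\infty$. The limit is $\phi(n_1)q^{n_1}/n_1$. Its value at $n_1=n/2$ is at least $q^{4-n/2}$ times its value at $n_1=n-4$. Letting $q\to0$ proves (a).

\subsection{Failure of convexity}

Let $\pi$ give mass $\epsilon$ to $b=0$ and $1-\epsilon$ to $b=2$. Subscripts $0$ and $2$ on $\E$ and $\Pr$ denote conditioning on these values. In each stratum let half the units have size 1 and half have size 2. Take $N_1=6$ and $n_1=4$. Let $\mathcal L_g$ be the Bayes factor for $b=0$ against $b=2$ from stratum $g$. By \eqref{eq:marginal}, it is invariant under rescaling the outcomes, and is bounded by a constant that depends only on $n_g$.

Suppose that $R(4,j)$ were always convex in $j$. Scale the pilot outcomes of stratum 2 toward zero. Then $R(4,j)$ tends to $r_1(4)+\E\{Z\varpi(1-\varpi)\}$, where $\varpi=\Pr(b=0\mid D)$ and $Z=T_1^2\{a_1(0)-a_1(2)\}^2$. The variable $Z$ is integrable and almost surely positive. As $\epsilon\to0$,
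\[
\E\{Z\varpi(1-\varpi)\}=\epsilon\,\E_0\frac{Z}{1+\frac{\epsilon}{1-\epsilon}\mathcal L_1\mathcal L_2}=\epsilon\,\E_0Z-\epsilon^2\E_0(Z\mathcal L_1)\chi(j)+O(\epsilon^3),
\]
where $\chi(j)=\E_0\mathcal L_2=\E_2\mathcal L_2^2$. So $\chi$ would be concave on $4\le j\le N_2$. Since $\chi(4)$ and $\chi(5)$ are bounded uniformly in $N_2$, this would give $\chi(N_2)\le CN_2$.

At $j=N_2$ we have $S_2\asymp N_2$. Let $\mathcal A$ be the event that the estimator $\hat b$ of Lemma~\ref{lem:est}, computed from stratum 2, is below 1. By \eqref{eq:tail}, $\Pr_0(\mathcal A)\to1$ and $\Pr_2(\mathcal A)=O(N_2^{-2})$. Cauchy--Schwarz gives $\chi(N_2)\ge\Pr_0(\mathcal A)^2/\Pr_2(\mathcal A)\ge cN_2^2$ for large $N_2$. This contradiction proves (b).

\subsection{Size of the correction}

Let $N_1=N_2$ and $n/N\to0$, and let all units of stratum 2 have size one. In stratum 1, a fraction $A^{-2}$ of the units have size $A$ and the rest have size one. Arrange that $\bar X_1^2\E_P(v_1/\bar w_1)=\E_Pv_2=1$. Then $\sigma_2=\kappa_2=0$, $1\le\bar w_1\le2$, and $\tau_1^2/\sigma_1^2=A^{2-b}/\bar w_1^2$. Hence
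\[
\varrho:=\frac{\kappa_1}{\sigma_1^2}=\frac{\E_P(A^{2-b}\bar w_1^{-3})}{\E_P(\bar w_1^{-1})}\ge\frac18\E_PA^{2-b}=k_A.
\]

For $j\asymp n$, equations \eqref{eq:d1} and \eqref{eq:d2} and the law of large numbers give $p_h(j)\sim N_1^2/j^2$ and $p_h(j)-p_h(j+1)\sim2N_1^2/j^3$ in both strata. So $n_h^\circ\sim n/2$. Put $\Theta=32N_1^2/n^3\asymp\lambda/n$. Near $\bn^\circ$, the second differences of $L$ in the direction $\be_1-\be_2$ are asymptotic to $\Theta$. Also $\partial G_2/\partial n_1\sim-\varrho\Theta$ and $\partial G_2/\partial n_2=0$ there.

Let $\bn(k)=\bn^\circ+k(\be_1-\be_2)$. Since $\bn^\circ$ minimizes $L$, \eqref{eq:increment} gives, for each fixed integer $k$,
\[
R(\bn(k+1))-R(\bn(k))\le\{\max(k+1,0)-\varrho+o(1)\}\Theta.
\]
By Theorem~\ref{thm:unknown}, $\bn^*=\bn(k)$ with $k$ bounded. The display forces $k\ge\varrho-1$ for large $n$. Taking $k=0$ in the display gives $R(\bn^\circ)-R(\bn^*)\ge\{\varrho-1-o(1)\}\Theta$, and Theorem~\ref{thm:unknown} supplies an upper bound of the same order. This proves (c). \qed

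\end{document}
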